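# Spin Gap in the Interlayer Pair Tunneling Model with Any Number of Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin gap of the interlayer pair tunneling model, known for two layers, is proved for any number $L\ge2$ of layers and for an in-plane attraction of any strength. Unpaired electrons cost at least $T_J(\mathbf k)/4$ each, where $T_J$ is the tunneling amplitude, up to a correction that vanishes for large layers uniformly in $L$. No mean-field approximation is made. Without the attraction, the model is solved in all spin sectors and the best constant is $\sqrt2-1$. The susceptibility then follows the bilayer $T^{1/4}$ law for every $L$. Thick stacks differ from the bilayer in that the electron pole at the gap edge loses its weight as a power of $L$.

&nbsp;

Magnetic resonance and photoemission show that underdoped cuprates lose their low-energy spin and single-electron excitations well above $T_c$, while remaining metallic [1]. A simple model with a spin gap and no charge gap consists of two layers coupled by pair tunneling that is diagonal in the in-plane momentum [2–4]. Measurements of the $c$-axis penetration depth have since disfavored tunneling as the general mechanism of cuprate superconductivity [5]. Interactions local in momentum nevertheless remain one of the few controlled routes to such a metal, and a single-layer version has recently been proposed [6].

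Sarker and Anderson [4] solved the bilayer exactly in the normal state. They found that spin-½ excitations have a gap $T_J(\mathbf k)/2$, while charge-$2e$ excitations are gapless on two new Fermi surfaces. They then added an in-plane attraction $V$ in mean-field theory. For many layers they left two difficulties open. Baskaran's mapping to spin chains [7] covers only the paired sector, so it does not decide the spin gap, and $V$ destroys the solvability of the chains.

Here we show that the spin gap survives in both cases. For $V=0$ we obtain it for every thickness, layer and filling. The half-filled chain of even length was treated earlier by Sikkema and Affleck, as a limit of the Penson–Kolb model [8]. Our main result, Eq. (14), is a lower bound on the gap of the full many-body Hamiltonian with $V\neq0$. It holds at all temperatures, and for large layers it depends on neither $L$ nor $V$.

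The Hamiltonian of $L\ge2$ layers with $N$ sites each, including the chemical potential, is

$$
H=\sum_{i\mathbf k\sigma}\xi_{\mathbf k}c^\dagger_{i\mathbf k\sigma}c_{i\mathbf k\sigma}
-\sum_{i,\;\mathbf k\ne\mathbf k'}V_{\mathbf{kk}'}b^\dagger_{i\mathbf k}b_{i\mathbf k'}
-\sum_{i<L,\;\mathbf k}T_J(\mathbf k)\,[b^\dagger_{i\mathbf k}b_{i+1,\mathbf k}+{\rm h.c.}]. \tag{1}
$$

The pair operator is $b_{i\mathbf k}=c_{i,-\mathbf k\downarrow}c_{i\mathbf k\uparrow}$, the band satisfies $\xi_{\mathbf k}=\xi_{-\mathbf k}$, and $T_J\ge0$. The kernel $V$ is real and symmetric. By an attraction we mean that, for some signs $s_{\mathbf k}=\pm1$ and some $g$,

$$
0\le s_{\mathbf k}s_{\mathbf k'}V_{\mathbf{kk}'}\le g/N. \tag{2}
$$

This includes the usual $s$- and $d$-wave kernels $\phi_{\mathbf k}\phi_{\mathbf k'}/N$, with or without a cutoff. Neither separability nor small $g$ is required. The signs can be absorbed in $b_{i\mathbf k}$ without changing the tunneling term, so from now on $V_{\mathbf{kk}'}\ge0$.

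We call the two orbitals $(i,\mathbf k\uparrow)$ and $(i,-\mathbf k\downarrow)$ a *level* $v=(i,\mathbf k)$. The $L$ levels with the same $\mathbf k$ form a *column*. As in the reduced BCS model, a singly occupied level is *blocked*: it takes no part in pair scattering [9]. The set $S$ of blocked levels is conserved, and so are their spins.

Each remaining level is empty, $|0\rangle$, or holds a pair, $|1\rangle$. It is a pseudospin with Pauli matrices $X=b+b^\dagger$, $Z=2b^\dagger b-1$ and $Y=iXZ$. Apart from the constant $L\sum_{\mathbf k}\xi_{\mathbf k}$, the Hamiltonian in sector $S$ is

$$
H_S=\sum_{v\notin S}\xi_vZ_v-\sum_{\{u,v\}:\ u,v\notin S}W_{uv}K_{uv},\qquad K_{uv}=\tfrac12(X_uX_v+Y_uY_v). \tag{3}
$$

The bond strength $W_{uv}\ge0$ equals $T_J$ between neighbors in a column and $V$ within a layer. Let $F(S)=-T\ln{\rm Tr}\,e^{-\beta H_S}$, with $\beta=1/T$. At $T=0$ this is the lowest energy of the sector. The cost of placing an unpaired electron in a level $v\notin S$ is

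$$
\delta_v(S)=F(S\cup\{v\})-F(S). \tag{4}
$$

**Ground State:** We begin with $V=0$, where the columns are independent. Fix $\mathbf k$ and write $\xi=\xi_{\mathbf k}$ and $J=T_J(\mathbf k)$. Blocked levels cut the column into open XX chains. By the Jordan–Wigner transformation [10], a segment of $n-1$ levels consists of free fermions of charge $2e$, with energies $2\xi-2J\cos(\pi m/n)$ for $m=1,\dots,n-1$. Its lowest energy in (3) is $-E_n$ and its partition function is $Q_n$, where

$$
E_n=\sum_{m=1}^{n-1}\Big|\xi-J\cos\frac{\pi m}n\Big|,\qquad
Q_n=\prod_{m=1}^{n-1}2\cosh\beta\Big(\xi-J\cos\frac{\pi m}n\Big). \tag{5}
$$

We show below that $\delta_v\ge0$, so the ground state is an unbroken chain with $n=L+1$. This is Baskaran's sector. It has $L$ Fermi surfaces, $\xi_{\mathbf k}=T_J(\mathbf k)\cos[\pi m/(L+1)]$, on which the charge excitations are gapless.

The other sectors can be summed as in other chains with conserved defects [11]. In a Zeeman field $B$ each blocked level has weight $y=2\cosh\beta\mu_0B$, where $\mu_0$ is the electron moment. The full partition function of a column is therefore

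$$
\Xi_L=\frac{e^{-\beta L\xi}}{y}\sum_{r\ge1}\ \sum_{\substack{n_1+\dots+n_r=L+1\\ n_j\ge1}}\ \prod_{j=1}^r yQ_{n_j}. \tag{6}
$$

For $L=2$ and $B=0$ this reduces to Eq. (4) of Ref. [4].

**Excitations:** Suppose that blocking $v$ splits a segment into pieces of $a-1$ and $b-1$ levels, with $a\le b$. At $T=0$ the cost is

$$
\delta_v=E_{a+b}-E_a-E_b. \tag{7}
$$

An isolated level costs $|\xi|$. *For any other level, $\delta_v\ge(\sqrt2-1)J$ at all temperatures. Equality holds for the outer layer of a trilayer at $\xi=T=0$.*

For $|\xi|\ge J$ we have $E_n=(n-1)|\xi|$ and $\delta_v=|\xi|$. Otherwise put $\xi=J\cos\varphi$ and define

$$
e(\xi)=\int_0^\pi\frac{dp}\pi\,|\xi-J\cos p|=\frac{2J}\pi\Big[\sin\varphi+\Big(\frac\pi2-\varphi\Big)\cos\varphi\Big].
$$

Let $x=\pi/2n$ and $\varphi_n=(2\lfloor n\varphi/\pi\rfloor+1)x$. Summing the cosines in (5) gives $E_n=ne(\xi)-J+Jr_n$, with

$$
r_n=\frac{\sin\varphi_n}{\sin x}-\frac{\sin\varphi+(\varphi_n-\varphi)\cos\varphi}{x}.
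$$

Since the sine is concave on $[0,\pi]$, the second numerator is at least $\sin\varphi_n$. This bounds $r_n$ from above. For a lower bound, note that $E_n$ is linear in $\xi$ between the points $\varphi=\pi m/n$, while $e$ is convex. The minimum of $r_n$ therefore lies at one of these points, where $r_n=(\cot x-1/x)\sin\varphi$. Thus

$$
-r_n^-\le r_n\le r_n^+,\qquad r_n^+=\frac1{\sin x}-\frac1x,\qquad r_n^-=\frac1x-\cot x. \tag{8}
$$

Both $r_n^\pm$ decrease with $n$ and are $O(1/n)$. Equation (7) now reads

$$
\delta_v=J\,(1+r_{a+b}-r_a-r_b). \tag{9}
$$

For $a+b=3$, Eq. (7) gives the bilayer value $\max(J-|\xi|,|\xi|)\ge J/2$. For $a+b\ge4$ we use

$$
r_1^+=1-\frac2\pi,\qquad r_2^+=\sqrt2-\frac4\pi,\qquad r_3^+=2-\frac6\pi,\qquad r_4^-=\frac8\pi-1-\sqrt2 .
$$

Because $2r_2^+<r_1^++r_3^+$, we obtain

$$
\delta_v\ge J\,(1-r_4^--r_1^+-r_3^+)=(\sqrt2-1)J. \tag{10}
$$

At $\xi=0$ one has $E_4=\sqrt2J$, $E_3=J$ and $E_1=0$, which gives equality. Finally,

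$$
T\ln(2\cosh\beta s)=\int_{-\infty}^{\infty}|s-s'|\,\frac{\beta\,ds'}{2\cosh^2\beta s'},
$$

as the two sides have the same second derivative and the same asymptotes. The cost at $T>0$ is thus an average of (7) over $\xi$, and (10) still holds.

Equation (9) also gives the gap of an infinite stack. In the bulk it is exactly $\max(|\xi|,J)$, whose minimum is twice that of the bilayer. In the surface layer it is $e(\xi)\ge2J/\pi$. The value $2J/\pi$ at $\xi=0$ agrees with Ref. [8].

**Spectral Weight:** An electron added to or removed from a layer cuts a gapless chain, which leads to an orthogonality catastrophe [12,13]. Keep $V=T=0$, and let $\xi=J\cos\pi\theta$ with $0<\theta<1$. We take $\theta$ irrational to exclude zero modes. Consider layer $a$, with $n=L+1$ and $b=n-a\ge a$.

The ground state holds $M=\lfloor n\theta\rfloor$ pairs, and that of the cut chain holds $M'=\lfloor a\theta\rfloor+\lfloor b\theta\rfloor$. If $M'=M$, the gap edge is reached by adding an electron, and we set $\eta=\{a\theta\}$, the fractional part of $a\theta$. If $M'=M-1$, it is reached by removing one, and we set $\eta=1-\{a\theta\}$.

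*The weight $z$ of the pole at the gap edge is at most $C_\theta\,a^{-1/4}$. If $a\theta$, $b\theta$ and $n\theta$ stay a distance $d>0$ from the integers, then*

$$
z\asymp a^{-1/4}\,(a/L)^{\eta^2}. \tag{11}
$$

The symbol $\asymp$ means equality up to bounded positive factors, which here depend only on $\theta$ and $d$. Hence $z\asymp L^{-1/4}$ in the middle of the stack. At the surface the exponent is $\theta^2$ or $(1-\theta)^2$.

A particle-hole transformation exchanges the two cases, so let $M'=M$. Let $\lambda_j,\psi_j$ be the increasing eigenvalues and the eigenvectors of the one-particle matrix $A$ of the chain. Let $\lambda'_j,\psi'_j$ be those with site $a$ deleted. They interlace, and

$$
z=\Big|\det_{i,j\le M}\langle\psi_i'|\psi_j\rangle\Big|^2,\qquad
\langle\psi_i'|\psi_j\rangle=\frac{\langle\psi'_i|A|a\rangle\,\psi_j(a)}{\lambda_j-\lambda_i'} .
$$

Consider $G(E)=\langle a|(E-A)^{-1}|a\rangle=\prod_i(E-\lambda_i')/\prod_j(E-\lambda_j)$. The residues of $G$ are $\psi_j(a)^2$, and those of $-1/G$ are $\langle\psi_i'|A|a\rangle^2$. When these are inserted in Cauchy's determinant formula, all factors with both indices at most $M$ cancel. This leaves

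$$
z=\prod_{j\le M<l\le L}\frac{(\lambda_l-\lambda_j')(\lambda_l'-\lambda_j)}{(\lambda_l-\lambda_j)(\lambda_l'-\lambda_j')},\qquad\lambda_L'=+\infty. \tag{12}
$$

Coincident eigenvalues are covered by continuity, after a small shift of the site energies on one side of the cut. Equation (12) is the infinite-coupling form of Gebert's product formula [14].

Let $\zeta$ be the indicator function of $\bigcup_j[\lambda_j,\lambda_j']$. Then (12) states that

$$
-\ln z=\int_{E<0<E'}\frac{\zeta(E)\zeta(E')}{(E'-E)^2}\,dE\,dE' .
$$

Energies above the band contribute $O(1)$. Inside the band put $E=2\xi-2J\cos\pi x$. Counting eigenvalues gives $\zeta=\{ax\}+\{bx\}-\{nx\}$, and the kernel becomes

$$
\frac{\pi^2}4\Big[\sin^{-2}\frac{\pi(x'-x)}2-\sin^{-2}\frac{\pi(x'+x)}2\Big]=\frac1{(x'-x)^2}+O(1),\qquad x<\theta<x'.
$$

Using $p^{-2}=\int_0^\infty\tau e^{-\tau p}d\tau$, we find

$$
-\ln z=\int_0^\infty m_+m_-\frac{d\tau}\tau+O(1),\qquad m_\pm(\tau)=\tau\int\zeta(\theta\pm p)\,e^{-\tau p}dp. \tag{13}
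$$

Here $\zeta$ is regarded as a function of $x$, and the last integral runs over $p>0$ with $0<\theta\pm p<1$.

For an integer $l$, the function $\{lx\}-\frac12$ has a primitive of size $O(1/l)$. Integration by parts shows that $\{lx\}$ contributes $\frac12+O(1/\tau+\tau/l)$ to $m_\pm$. There are four ranges of $\tau$.

(i) For $\tau<1$ we have $m_\pm\le\tau$, and the contribution to (13) is $O(1)$.

(ii) For $1<\tau<a$ we have $m_\pm=\frac12+O(1/\tau+\tau/a)$, which gives $\frac14\ln a+O(1)$. Since $m_\pm\ge0$ everywhere, this proves the general upper bound on $z$.

(iii) For $a<\tau<n$ we use $|\{a(\theta\pm p)\}-\eta|\le ap/d$ and $b\ge n/2$. Then $m_\pm=\eta+O(a/\tau+\tau/n)$, which gives $\eta^2\ln(n/a)+O(1)$.

(iv) For $\tau>n$ we use the fact that $\zeta=0$ within $d/n$ of $\theta$. Then $m_\pm\le e^{-\tau d/n}$, which gives $O(1)$.

Adding these contributions proves (11).

**Superconductivity:** We now restore $V$. The columns are coupled and the fermions are no longer free, but the spin gap persists.

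*Assume (2). Let $v=(i,\mathbf k)$ and one of its neighbors $u=(i\pm1,\mathbf k)$ lie outside $S$. Then for every $L\ge2$ and $T\ge0$,*

$$
\boxed{\ \delta_v(S)\ \ge\ \tfrac14T_J(\mathbf k)-\varepsilon_N\ },\qquad\varepsilon_N=6\Big(\frac{g^2\Lambda}N\Big)^{1/3}, \tag{14}
$$

*where $\Lambda=\max|\xi_{\mathbf k}|+2\max T_J+g$.*

The proof is variational. We start from the exact, unknown equilibrium state with $v$ blocked, and construct a trial state by sharing the pseudospin of $u$ between $u$ and $v$. This gains tunneling energy but disturbs the other bonds of $u$. A fixed rule for sharing could lose pairing energy of order $g$. We therefore measure the pair field at $u$ weakly and adapt the rule to the result.

**a. Removing Bonds:** For large $C$, the matrix $C-H_S$ has nonnegative entries in the occupation basis. Expanding ${\rm Tr}\,e^{\beta(C-H_S)}$ in powers shows that deleting a bond cannot lower $F$. We use this in three ways.

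First, deleting all bonds of $v$ gives, for any $v\notin S$,

$$
\delta_v(S)\ge|\xi_v|. \tag{15}
$$

Second, cutting off the pair $u,v$ from all other levels leaves a dimer with an eigenvalue $-J$. Hence

$$
F(S\cup\{u,v\})-F(S)\ge J. \tag{16}
$$

Third, write $H'=H_{S\cup\{v\}}$ and keep only the bond from $v$ to $u$. Then $F(S)$ is at most the free energy $\tilde F$ of

$$
\tilde H=H'+\xi Z_v-JK_{uv}. \tag{17}
$$

It therefore suffices to bound $\tilde F$ from above. By (15) we may assume $J>0$.

**b. Classical Pair Field:** Let $w$ be the other neighbor of $u$ in its column. For a vector of real numbers $\boldsymbol\Delta=(\Delta_x,\Delta_y)$ and $0\le\kappa\le1$, define

$$
h'=\xi Z_u-\Delta_xX_u-\Delta_yY_u-\kappa JK_{uw},\qquad h=h'+\xi Z_v-JK_{uv}.
$$

We will take $\kappa=0$ if $w$ is blocked or absent, and $\kappa=1$ otherwise.

An isometry $U$ from the pseudospin $u$ to the pair $uv$ defines a map of states, $\rho\mapsto U\rho U^\dagger$. Its dual on observables is $O\mapsto U^\dagger OU$. We claim that *for every $\boldsymbol\Delta$ there is a map $\Phi_{\boldsymbol\Delta}$, either of this form or the average of two such maps, whose dual satisfies*

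$$
\Phi^*_{\boldsymbol\Delta}(h)\le h'-J/4. \tag{18}
$$

The isometries we use are of the type introduced by Niu and Griffiths for approximate quantum copying [15]. Each map will send $Z_u+Z_v$ to $Z_u$, so that $\xi$ drops out of (18). Set $J=1$. A common rotation about the $z$ axis brings $\boldsymbol\Delta$ to $(\Delta,0)$ with $\Delta\ge0$. In the kets below, the first entry refers to $u$ and the second to $v$.

(i) For $\Delta\le0.77$, let $c=0.9$ and $s=\sqrt{1-c^2}$. Take the average of the maps defined by

$$
\begin{aligned}
U_0|0\rangle&=|00\rangle, & U_0|1\rangle&=c|10\rangle+s|01\rangle,\\
U_1|1\rangle&=|11\rangle, & U_1|0\rangle&=c|01\rangle+s|10\rangle .
\end{aligned}
$$

Its dual sends $X_u\to cX_u$, $Y_u\to cY_u$, $Z_u+Z_v\to Z_u$ and $K_{uv}\to sc$. Therefore

$$
h'-\Phi^*(h)=sc-(1-c)(\Delta X_u+\kappa K_{uw}).
$$

Since $X_u$ anticommutes with $Y_uY_w$,

$$
\|\Delta X_u+\kappa K_{uw}\|\le\tfrac12+\sqrt{\Delta^2+\tfrac14}<1.42 .
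$$

Also $sc>0.392$, so $h'-\Phi^*(h)\ge0.392-0.142=1/4$.

(ii) For $\Delta>0.77$, use the eigenstates $|\pm\rangle=(|1\rangle\pm|0\rangle)/\sqrt2$ of $X$. Let $P_\pm$ be the corresponding projectors for $u$. Take the single isometry

$$
U|+\rangle=\cos\alpha\,|{+}{+}\rangle-\sin\alpha\,|{-}{-}\rangle,\qquad
U|-\rangle=\cos\gamma\,|{-}{+}\rangle+\sin\gamma\,|{+}{-}\rangle .
$$

From $Z|\pm\rangle=|\mp\rangle$ and $Y|\pm\rangle=\mp i|\mp\rangle$ one finds

$$
\begin{aligned}
U^\dagger X_uU&=\cos2\alpha\,P_+-\cos2\gamma\,P_-,\\
U^\dagger Y_uU&=\cos(\gamma-\alpha)\,Y_u,\\
U^\dagger(Z_u+Z_v)U&=(\cos\alpha-\sin\alpha)(\cos\gamma+\sin\gamma)\,Z_u,\\
U^\dagger K_{uv}U&=\tfrac12(1+\sin2\alpha)P_++\tfrac12(\sin2\gamma-1)P_- .
\end{aligned}
$$

We choose angles for which the coefficient of $Z_u$ is one. With $r=\frac12[1-\cos(\gamma-\alpha)]$, we then have

$$
h'-U^\dagger hU=U^\dagger K_{uv}U-(2\Delta+\kappa X_w)(\sin^2\!\alpha\,P_+-\sin^2\!\gamma\,P_-)-\kappa r\,Y_uY_w .
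$$

Because $-1\le\kappa X_w\le1$, this is at least $pP_++qP_--\kappa rY_uY_w$, where

$$
p=\tfrac12(1+\sin2\alpha)-(2\Delta+1)\sin^2\!\alpha,\qquad
q=\tfrac12(\sin2\gamma-1)+(2\Delta-1)\sin^2\!\gamma .
$$

For each eigenvalue of $Y_w$, the last operator is a $2\times2$ matrix. It is at least $1/4$ provided that

$$
p,q\ge\tfrac14,\qquad(p-\tfrac14)(q-\tfrac14)\ge r^2. \tag{19}
$$

Two choices of angles suffice, and both make the coefficient of $Z_u$ equal to one:

| Range | $(\alpha,\gamma)$ | $p$ | $q$ | $r$ |
|---|---|---|---|---|
| $0.77<\Delta\le11/8$ | $(\pi/12,\ \pi/4)$ | $3/4-(2\Delta+1)r$ | $\Delta-1/2$ | $(2-\sqrt3)/4$ |
| $\Delta>11/8$ | $(0,\ \pi/2)$ | $1/2$ | $2\Delta-3/2$ | $1/2$ |

In the first row $p-\frac14>0.24$, $q-\frac14>0.02$ and $r^2<0.0045$. In the second row $p-\frac14=\frac14$, $q-\frac14>1$ and $r^2=\frac14$. So (19) holds in both, and (18) is proved.

**c. Quantum Pair Field:** In $H'$ the in-plane bonds of $u$ have the form $-D_xX_u-D_yY_u$, with

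$$
D_x=\tfrac12\sum_jW_{uj}X_j,\qquad D_y=\tfrac12\sum_jW_{uj}Y_j .
$$

The sums run over the other unblocked levels in the layer of $u$. These operators do not act on $u$, $v$ or $w$.

For any $\boldsymbol\Delta$, the differences $H'-h'$ and $\tilde H-h$ are equal. They consist of $-(D_x-\Delta_x)X_u-(D_y-\Delta_y)Y_u$ and of terms acting on neither $u$ nor $v$. The latter are unchanged by $\Phi^*_{\boldsymbol\Delta}$. Since $\Phi^*_{\boldsymbol\Delta}$ does not increase norms, (18) implies

$$
\Phi^*_{\boldsymbol\Delta}(\tilde H)\le H'-J/4+2|D_x-\Delta_x|+2|D_y-\Delta_y|. \tag{20}
$$

The pair field is nearly classical, in the sense that

$$
\|[D_x,D_y]\|\le\frac{g^2}{2N},\qquad\|[D,[D,H']]\|\le\frac{4g^2\Lambda}N\quad(D=D_x\text{ or }D_y). \tag{21}
$$

The first bound follows directly from (2). For the second, note that each term $O$ of $H'$ acts on at most two levels, so $\|[D,[D,O]]\|\le4(g/N)^2\|O\|$. Only terms that touch the layer of $u$ contribute, and their norms add up to at most $N\Lambda$. This is why $L$ does not enter.

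Let $\omega$ be the Gibbs state of $H'$ at $T>0$. Define

$$
\sigma=(g^2\Lambda/N)^{1/3},\qquad f(x)=(2\pi\sigma^2)^{-1/4}e^{-x^2/4\sigma^2},\qquad
\Gamma_{\boldsymbol\Delta}=f(D_y-\Delta_y)f(D_x-\Delta_x).
$$

Both $\Gamma_{\boldsymbol\Delta}^\dagger\Gamma_{\boldsymbol\Delta}$ and $\Gamma_{\boldsymbol\Delta}\Gamma_{\boldsymbol\Delta}^\dagger$ integrate to the identity. Our trial state is

$$
\rho=\Psi(\omega)=\int d^2\Delta\ \Phi_{\boldsymbol\Delta}\big(\Gamma_{\boldsymbol\Delta}\,\omega\,\Gamma_{\boldsymbol\Delta}^\dagger\big). \tag{22}
$$

If $g=0$ no measurement is needed, and we take $\rho=\Phi_{\mathbf 0}(\omega)$.

To bound the energy of $\rho$, we average (20) in $\Gamma_{\boldsymbol\Delta}\omega\Gamma^\dagger_{\boldsymbol\Delta}$ and integrate over $\boldsymbol\Delta$. In an eigenbasis of $D$ one checks that

$$
\int dx\,f(D-x)\,O\,f(D-x)=\overline{e^{isD}Oe^{-isD}}, \tag{23}
$$

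where the bar averages over a centered Gaussian variable $s$ of variance $1/4\sigma^2$. There are three errors to estimate.

(i) By Taylor's formula, the map (23) changes $H'$ by at most $\|[D,[D,H']]\|/8\sigma^2$ in norm. It is also a contraction. The two measurements together therefore raise the mean of $H'$ by at most $g^2\Lambda/\sigma^2N=\sigma$.

(ii) The mean square of $D_y-\Delta_y$ is exactly $\sigma^2$.

(iii) By (23), the mean square of $D_x-\Delta_x$ is the average over $s$ of

$$
\int d\Delta_x\,\big\|(e^{isD_y}D_xe^{-isD_y}-\Delta_x)\,f(D_x-\Delta_x)\,\omega^{1/2}\big\|_{\rm HS}^2 ,
$$

where HS denotes the Hilbert–Schmidt norm. The rotated operator differs from $D_x$ by at most $|s|g^2/2N$. By the triangle inequality, the root mean square is at most $\sigma+g^2/4\sigma N$. This is at most $5\sigma/4$, because $\sigma\le\Lambda$.

The total error in (20) is at most $\sigma+2\sigma+\frac52\sigma<\varepsilon_N$. Hence

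$$
{\rm Tr}\,\rho\tilde H\le{\rm Tr}\,\omega H'-J/4+\varepsilon_N. \tag{24}
$$

It remains to compare entropies. Every isometry has $UU^\dagger\le1$, so $\Psi(1)\le\int d^2\Delta\,\Gamma_{\boldsymbol\Delta}\Gamma_{\boldsymbol\Delta}^\dagger=1$. The map $\Psi$ also preserves positivity and the trace. The eigenvalues of $\rho$ and $\omega$ are therefore related by

$$
\rho_j=\sum_iR_{ji}\,\omega_i,\qquad R_{ji}\ge0,\qquad\sum_jR_{ji}=1,\qquad\sum_iR_{ji}\le1 .
$$

The function $-x\ln x$ is concave and vanishes at zero, so $-\rho_j\ln\rho_j\ge-\sum_iR_{ji}\,\omega_i\ln\omega_i$. Summing over $j$ shows that $\rho$ has at least the entropy of $\omega$. The Gibbs variational principle and (24) now give

$$
F(S)\le\tilde F\le F(S\cup\{v\})-J/4+\varepsilon_N .
$$

This is (14). The case $T=0$ follows by taking the limit.

**d. Spin Gap and Susceptibility:** Any set $S$ can be unblocked in steps. In a partly blocked column, we apply (14) to a blocked level next to an unblocked one. In a fully blocked column, we first apply (16). The result is

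$$
F(S)-F(\emptyset)\ge\sum_{(i,\mathbf k)\in S}\Big[\tfrac14T_J(\mathbf k)-\varepsilon_N\Big]. \tag{25}
$$

A state of spin $S_z$ has at least $2|S_z|$ blocked levels. If $T_J\ge J_0>0$, it lies at least $2|S_z|(J_0/4-\varepsilon_N)$ above the ground state. By (15) there is a ground state with $S=\emptyset$. Adding or removing an electron blocks one level, so its spectral function vanishes in every layer at energies of magnitude below $T_J(\mathbf k)/4-\varepsilon_N$. *The single-electron gap can close only where both $\xi_{\mathbf k}$ and $T_J(\mathbf k)$ vanish, whatever the nodes of the order parameter.*

The spins of blocked levels are free. The zero-field susceptibility per site, along the spin quantization axis, is thus exactly

$$
\chi=\frac{\beta\mu_0^2}{NL}\sum_v\Pi_v ,
$$

where $\Pi_v$ is the probability that $v$ is blocked. A set $S$ has weight $2^{|S|}e^{-\beta F(S)}$.

Fix a neighbor $u$ of $v$. In each set containing $v$, unblock $v$, and also unblock $u$ if it is blocked. Each of these two operations is one-to-one, so (14) and (16) give

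$$
\Pi_v\le2e^{-\beta(J/4-\varepsilon_N)}+4e^{-\beta J}\le6e^{-\beta(J/4-\varepsilon_N)} .
$$

Likewise (15) gives $\Pi_v\le2e^{-\beta|\xi|}$. Taking the geometric mean, for continuous $\xi_{\mathbf k}$ and $T_J(\mathbf k)$,

$$
\limsup_{N\to\infty}\chi\le4\beta\mu_0^2\int\frac{d^2k}{(2\pi)^2}\exp\Big[-\frac{|\xi_{\mathbf k}|}{2T}-\frac{T_J(\mathbf k)}{8T}\Big]. \tag{26}
$$

The right side contains neither $L$ nor $V$, and the bound applies both above and below $T_c$.

For $V=0$ there is also a lower bound. The terms of (3) that involve $v$ have total norm at most $|\xi|+2J$. Hence $\delta_v\le|\xi|+2J+T\ln2$, and

$$
\Pi_v\ge\big[1+e^{\beta(|\xi|+2J)}\big]^{-1}. \tag{27}
$$

Now take the forms used in Ref. [4]: $\xi_{\mathbf k}=-2t(\cos k_x+\cos k_y)-\mu$ with $|\mu|<4t$, and $T_J=t_J\nu^4/16$ with $\nu=\cos k_x-\cos k_y$. Near the four nodes, $\xi$ and $\nu$ are regular coordinates. The rest of the zone contributes exponentially little. Rescaling $\xi$ by $T$ and $\nu$ by $T^{1/4}$ in (26) gives $\chi=O(T^{1/4})$ for all $L$ and all $V$ obeying (2). For $V=0$, Eq. (27) then gives $\chi\asymp T^{1/4}$, with constants independent of $L$.

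The same proof has two further consequences.

(1) In the mean-field treatment of Ref. [4], $V$ is replaced by a real field $\Delta_{\mathbf k}$ common to all layers. Its sign can be absorbed in $b_{i\mathbf k}$, and the field on $v$ can then be deleted like a bond. Equation (18) applies without any measurement. In that treatment (14) holds with $\varepsilon_N=0$, and condition (2) is not needed.

(2) Since (18) allows any $0\le\kappa\le1$, Eqs. (25) and (26) also hold for a crystal of bilayers, trilayers or thicker blocks joined by weaker tunneling. One chooses $u$ in the same block as $v$.

In conclusion, the spin gap produced by pair tunneling depends neither on the bilayer geometry nor on exact solvability. It is at least a fixed fraction of $T_J(\mathbf k)$ for every thickness and every strength of the attraction. The best such fraction is $\sqrt2-1$ for $V=0$. With $V$ included it lies between $1/4$ and $\sqrt2-1$, and we have not determined it. The sharp electron pole at the gap edge of the bilayer is less robust, since for $V=0$ its weight tends to zero in a thick stack. All of these results rely on the tunneling being diagonal in $\mathbf k$. The effect of pairs with nonzero total momentum remains open.

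## References

[1] M. Takigawa et al., Phys. Rev. B **43**, 247 (1991); D. S. Marshall et al., Phys. Rev. Lett. **76**, 4841 (1996).

[2] S. Chakravarty, A. Sudbø, P. W. Anderson and S. Strong, Science **261**, 337 (1993).

[3] S. Strong and P. W. Anderson, Chinese J. Phys. **34**, 159 (1996); P. W. Anderson, J. Phys. Condens. Matter **8**, 10083 (1996).

[4] S. K. Sarker and P. W. Anderson, arXiv:cond-mat/9704123.

[5] K. A. Moler et al., Science **279**, 1193 (1998); A. A. Tsvetkov et al., Nature **395**, 360 (1998).

[6] J.-J. Miao and C. Ding, arXiv:2611.33803.

[7] G. Baskaran, in *Selected Topics in Mathematical Physics*, edited by R. Sridhar et al. (Allied Publishers, 1995), p. 200, as described in Ref. [4].

[8] A. E. Sikkema and I. Affleck, Phys. Rev. B **52**, 10207 (1995), Sec. III; arXiv:cond-mat/9505006.

[9] For pseudospins see P. W. Anderson, Phys. Rev. **112**, 1900 (1958). For blocking see J. von Delft and D. C. Ralph, Phys. Rep. **345**, 61 (2001).

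[10] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[11] H. Niggemann, G. Uimin and J. Zittartz, arXiv:cond-mat/9712202.

[12] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[13] The related overlap for a critical chain cut at a bond was studied by J. Dubail and J.-M. Stéphan, arXiv:1010.3716.

[14] M. Gebert, arXiv:1503.03654, Theorem 3.1.

[15] C.-S. Niu and R. B. Griffiths, Phys. Rev. A **60**, 2764 (1999). The weak measurement in part c also has a precedent: C. Hainzl and R. Panza, arXiv:2609.04060, localize the collective pair field to obtain the ground-state energy of the reduced BCS model.
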